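\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\zetax}{\zeta_{2(p-1)}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the expansion of $\zeta_{p^n}$]{A short proof of the expansion of $\zeta_{p^n}$ in the $p$-adic Mal'cev-Neumann field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $p$ be an odd prime and $n\geq 2$. Wang and Yuan determined the first $\aleph_0$ terms of a primitive $p^n$-th root of unity in the $p$-adic Mal'cev-Neumann field $\bbL_p$. In this article, we deduce their theorem from one elementary congruence for the truncated exponential and one Artin-Schreier relation. As an application, we recover their uniformizer of $\bbQ_p\left(\zeta_{p^2},p^{1/p^m}\right)$ for every $m\geq 1$.
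\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{Motivation}
Let $p$ be an odd prime, and let $K_{n,m}=\bbQ_p\left(\mu_{p^n},p^{1/p^m}\right)$. These fields are the finite layers of the false Tate curve extension of $\bbQ_p$, and an explicit description of its field of norms calls for explicit uniformizers of them. Viviani \cite{Viviani} treated $K_{1,m}$, and Bellemare and Lei \cite{BL} treated $K_{2,1}$. Developing an idea of Lampert, who had considered $p$-adic expansions with rational exponents in \cite{Lampert}, Wang and Yuan \cite{WY} obtained a uniformizer of $K_{2,m}$ from the expansion of $\zeta_{p^2}$ in the $p$-adic Mal'cev-Neumann field $\bbL_p$.

Their main theorem (cf. \cite[Theorem 3.3]{WY}) gives the first $\aleph_0$ terms of $\zeta_{p^n}$ for all $n\geq 2$. The proof finds these terms one at a time, by a transfinite Newton algorithm that comes from work of Kedlaya \cite{Kedlaya}. Each step requires a Newton polygon, which is computed by inductive estimates resting on a series of congruences for Bell polynomials and restricted Stirling numbers. The sequel \cite{WYtrunc} builds on this theorem and these congruences to obtain a longer expansion. For $n\leq 2$, Efimov \cite[Section 3]{Efimov} also records the expansion, without the details of the computation. We know of no other proof for general $n$.

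In this article, we verify all the terms at once. No Newton polygon has to be computed and no combinatorial identity is needed.

\subsection{Main results}\label{sec:results}
\noindent\textbf{Convention.} We write $[\cdot]\colon\bar{\bbF}_p\to W(\bar{\bbF}_p)$ for the Teichm\"uller lift, and apply it to integers through their residues. We fix a primitive $2(p-1)$-th root of unity $\zetax\in W(\bar{\bbF}_p)$ and put
$$\calC=\left\{c: c^{p-1}=-1\right\}=\left\{\zetax^{2k+1}:0\leq k\leq p-2\right\}.$$
The elements of $\calC$ are Teichm\"uller lifts. For $\alpha\in\bbL_p$, the sum of the first $\aleph_0$ terms of its expansion is written $\aleph_0(\alpha)$.

\medskip
For $n\geq 2$ and $c\in\calC$, set $r_n=\frac{1}{p^{n-2}(p-1)}$ and
\begin{equation}\label{eq:A}
A_n(c)=\sum_{k=0}^{p-1}\frac{\left((-1)^nc\right)^k}{[k!]}\,p^{\frac{k}{p^{n-1}(p-1)}}+\sum_{l=n}^{\infty}(-1)^nc\,p^{r_n-\frac{1}{p^l}}.
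\end{equation}
We prove the theorem of Wang and Yuan in the following form (cf. Theorem \ref{thm:main}), which also makes the action of $(\bbZ/p^n\bbZ)^\times$ explicit.

\begin{theorem*}
Let $n\geq 2$. There is a primitive $p^n$-th root of unity $\zeta_{p^n}\in\bbL_p$ whose expansion begins with $1+(-1)^n\zetax p^{\frac{1}{p^{n-1}(p-1)}}$. For any such root and any $m$ prime to $p$,
$$\zeta_{p^n}^m=A_n\left([m]\zetax\right)+O\left(p^{r_n}\right),\qquad \aleph_0\left(\zeta_{p^n}^m\right)=A_n\left([m]\zetax\right).$$
The $i$-th approximation of $\zeta_{p^n}$ in the transfinite Newton algorithm consists of the first $i+1$ terms of $A_n\left(\zetax\right)$.
\end{theorem*}

The uniformizer of $K_{2,m}$ follows (cf. Theorem \ref{thm:unif}), and so does the expansion of $\zeta_p$ (cf. Remark \ref{rmk:zetap}).

The idea is that the two sums in \eqref{eq:A} come from a single series. Let $E(X)=\sum_{k=0}^{p-1}X^k/k!$, and let $x_n$ be the second sum, started at $l=n-1$ instead of $l=n$. Then $A_n(c)=E(x_n)+O(p^{r_n})$. Up to controlled errors, $E$ turns the polynomial $X^p+pX$ into the $p$-th power map, and this polynomial acts by
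$$x_n\longmapsto x_{n-1}\longmapsto\cdots\longmapsto x_2\longmapsto -c\,p^{\frac{1}{p-1}}\longmapsto 0.$$
Thus $E(x_n)$ is close to a $p^n$-th root of unity.

\begin{remark}
The ingredients have classical origins. Lemma \ref{lem:exp} is a truncated form of the Lubin-Tate isomorphism \cite{LT} between the formal groups of $X^p+pX$ and $(1+X)^p-1$. It is also akin to Dwork's description of $p$-power roots of unity as values of the Artin-Hasse exponential (cf. \cite{Conrad}). The series $\sum_{l\geq1}p^{-1/p^l}$ is the $p$-adic version of Abhyankar's root of $X^p-X-t^{-1}$ (cf. \cite{Abhyankar}). Powers of the truncated exponential are already central in \cite{WY,WYtrunc}, and the first assertion of Proposition \ref{prop:est} is proved in \cite{WY} by means of Stirling numbers. Efimov \cite[Sections 3 and 6]{Efimov} passes from $\zeta_p$ to $\zeta_{p^2}$, works with approximate Lubin-Tate torsion points in $\bbL_p$, and locates a true root through a product of distances, as we do below. None of these results is assumed here.
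\end{remark}

\section{Preliminaries on $\bbL_p$ and the Newton algorithm}
We recall the field $\bbL_p$ in Section \ref{sec:field}. Section \ref{sec:algorithm} is needed only to express the result in the language of the algorithm.

\subsection{The $p$-adic Mal'cev-Neumann field}\label{sec:field}
We use Poonen's construction (cf. \cite[Sections 4 and 5]{Poonen}). The field $\bbL_p$ is the quotient of the ring $W(\bar{\bbF}_p)((t^{\bbQ}))$ of series with well-ordered support obtained by setting $t=p$. It is algebraically closed. Each element has a unique expansion $\alpha=\sum_{x\in\bbQ}[\alpha_x]p^x$ with well-ordered support, and the least exponent that occurs defines a valuation $v_p$. A series in $t$ supported in $[r,\infty)$ has image of valuation at least $r$.

Let $\calO$ be the valuation ring. We write $\alpha\equiv\beta\pmod{\delta}$, or $\alpha=\beta+O(\delta)$, if $\alpha-\beta\in\delta\calO$. Since $v_p(\alpha-\beta)$ is the first exponent at which the two expansions differ, $\alpha\equiv\beta\pmod{p^r}$ means that they agree at all exponents less than $r$.

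\begin{lemma}\label{lem:frob}
If $\alpha=\sum_x[\alpha_x]p^x\in\bbL_p^\times$, then $\alpha^p\equiv\sum_x[\alpha_x]^p\,p^{px}\pmod{p\alpha^p}$.
\end{lemma}
\begin{proof}
Each coefficient of $\left(\sum_x[\alpha_x]t^x\right)^p$ is a finite sum over $p$-tuples of exponents. The constant tuples give $\sum_x[\alpha_x]^pt^{px}$. The others form orbits of size $p$ under cyclic permutation, so they give $p$ times a series supported in $[p\,v_p(\alpha),\infty)$.
\end{proof}

We also use the familiar formula
\begin{equation}\label{eq:cyc}
v_p(\omega-1)=\frac{1}{p^{j-1}(p-1)}\quad\text{for a root of unity $\omega$ of order $p^j$, $j\geq1$.}
\end{equation}

\subsection{One step of the transfinite Newton algorithm}\label{sec:algorithm}
Let $P\in\bbL_p[T]$ be non-constant, and let $a\in\bbL_p$ with $P(a)\neq0$. A step of the algorithm of \cite[Section 2.2]{WY} is defined as follows. Let $s$ be the largest slope of the Newton polygon of $P(T+a)$, that is, the maximum of $v_p(\xi-a)$ over the roots $\xi$ of $P$. The \emph{residue polynomial} is the reduction to $\bar{\bbF}_p[T]$ of $p^{-v_p(P(a))}P(a+p^sT)$. One chooses a root $z$ of it and replaces $a$ by $a+[z]p^s$. Starting from $a=0$, the successive steps produce the \emph{approximations} $a^{(0)},a^{(1)},\ldots$, numbered as in \cite[Theorem 3.3]{WY}.

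\begin{lemma}\label{lem:step}
The terms which a step may add to $a$ are exactly the leading terms of the elements $\xi-a$, where $\xi$ is a root of $P$ nearest to $a$.
\end{lemma}
\begin{proof}
Up to a nonzero constant, the residue polynomial is the reduction of
$$\frac{P(a+p^sT)}{P(a)}=\prod_{\xi}\left(1-\frac{p^s}{\xi-a}\,T\right).$$
Its roots are therefore the residues of $p^{-s}(\xi-a)$ for those $\xi$ with $v_p(\xi-a)=s$.
\end{proof}

\section{Expansion of the roots of the $p^n$-th cyclotomic polynomial}

\noindent\textbf{Convention.} For $c\in\calC$ and $n\geq2$, we put
$$E(X)=\sum_{k=0}^{p-1}\frac{X^k}{k!}\in\bbZ_p[X],\qquad \theta=-c\,p^{\frac{1}{p-1}},\qquad x_n=(-1)^nc\sum_{l=n-1}^{\infty}p^{r_n-\frac{1}{p^l}}.$$
Note that $\theta^{p-1}=-p$ and $v_p(x_n)=r_n-\frac{1}{p^{n-1}}=\frac{r_n}{p}$.

\medskip
In Section \ref{sec:main}, we deduce the main theorem from two congruences, which are proved independently in Sections \ref{sec:exp} and \ref{sec:est}. The uniformizer is obtained in Section \ref{sec:unif}.

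\subsection{First $\aleph_0$ terms of a primitive $p^n$-th root of unity}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $n\geq 2$.
\begin{enumerate}
\item For every primitive $p^n$-th root of unity $\zeta\in\bbL_p$, there is a unique $c=c(\zeta)\in\calC$ such that
$$\zeta\equiv A_n(c)\pmod{p^{r_n}},$$
and then $\aleph_0(\zeta)=A_n(c)$. Every $c\in\calC$ occurs, and $c(\zeta^m)=[m]\,c(\zeta)$ for $m$ prime to $p$.
\item Let $\zeta_{p^n}$ be any such root with $c(\zeta_{p^n})=\zetax$. Choose $g\in\bbZ$ with $[g]=\zetax^2$, and put $m_k=g^k$ for $0\leq k\leq p-2$. Then the $m_k$ represent the $p-1$ classes of $(\bbZ/p^n\bbZ)^\times$ modulo $p$, and
$$\aleph_0\left(\zeta_{p^n}^{m_k}\right)=A_n\left(\zetax^{2k+1}\right).$$
For each $m$ prime to $p$, exactly one $k$ satisfies $\aleph_0\left(\zeta_{p^n}^m\right)=\aleph_0\left(\zeta_{p^n}^{m_k}\right)$.
\item In the transfinite Newton algorithm for the cyclotomic polynomial $\Phi_{p^n}$, one has $a^{(0)}=1$, and the possible values of $a^{(1)}$ are $1+(-1)^nc\,p^{\frac{1}{p^{n-1}(p-1)}}$ with $c\in\calC$. Once $c$ is chosen,
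$$a^{(i)}=\begin{cases}
\sum_{k=0}^{i}\frac{(-1)^{kn}}{[k!]}c^kp^{\frac{k}{p^{n-1}(p-1)}},&\text{if }0\leq i\leq p-1,\\[4pt]
a^{(p-1)}+\sum_{l=n}^{i-p+n}(-1)^nc\,p^{r_n-\frac{1}{p^l}},&\text{if }i\geq p.
\end{cases}$$
The choice $c=\zetax$ gives the approximations of $\zeta_{p^n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Fix $c\in\calC$ and put $q=p^{n-1}$. Proposition \ref{prop:est} below gives
\begin{equation}\label{eq:two}
E(\theta)^p\equiv1\pmod{p^2\theta},\qquad E(x_n)^q\equiv E(\theta)\pmod{p\theta}.
\end{equation}

\smallskip\noindent\textbf{Roots of order $p$.}
Let $\eta_c\in\mu_p$ be nearest to $E(\theta)$. Each of the other $p-1$ elements $\eta\in\mu_p$ satisfies $v_p(E(\theta)-\eta)\leq v_p(\eta_c-\eta)=\frac{1}{p-1}$. Together they contribute at most $1$ to the valuation of $E(\theta)^p-1=\prod_{\eta\in\mu_p}(E(\theta)-\eta)$. Hence
\begin{equation}\label{eq:eta}
\eta_c\equiv E(\theta)\pmod{p\theta}.
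\end{equation}
In particular, $\eta_c\equiv1-c\,p^{\frac{1}{p-1}}\pmod{p^{\frac{2}{p-1}}}$. The $p-1$ elements of $\calC$ have distinct nonzero residues, so $c\mapsto\eta_c$ is a bijection from $\calC$ to $\mu_p\setminus\{1\}$. Taking $m$-th powers in the last congruence shows that $\eta_c^m=\eta_{[m]c}$ for $m$ prime to $p$.

\smallskip\noindent\textbf{Roots of order $p^n$.}
By \eqref{eq:two} and \eqref{eq:eta}, the product
$$\prod_{\zeta^q=\eta_c}\left(E(x_n)-\zeta\right)=E(x_n)^q-\eta_c$$
has valuation at least $v_p(p\theta)=qr_n$. So one of its $q$ factors has valuation at least $r_n$. By \eqref{eq:cyc}, any two $q$-th roots of $\eta_c$ are congruent modulo $p^{r_n}$. Therefore
\begin{equation}\label{eq:zeta}
\zeta\equiv E(x_n)\pmod{p^{r_n}}\quad\text{whenever }\zeta^q=\eta_c.
\end{equation}

\smallskip\noindent\textbf{The expansion.}
Write $x_n=\lambda+\rho$, where $\lambda=(-1)^nc\,p^{r_n/p}$ is the first term. We have
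$$v_p(\rho)=r_n-p^{-n}>v_p(\lambda)=r_n/p>p^{-n}.$$
Thus $\lambda\rho$ and $\rho^2$ vanish modulo $p^{r_n}$. So does $k!-[k!]$, because $r_n<1$. It follows that
$$E(x_n)\equiv E(\lambda)+\rho\equiv\sum_{k=0}^{p-1}\frac{\lambda^k}{[k!]}+\rho=A_n(c)\pmod{p^{r_n}}.$$
The coefficients in \eqref{eq:A} are nonzero Teichm\"uller lifts. The exponents are less than $r_n$ and increase strictly, since the first sum ends at $r_n-r_n/p<r_n-p^{-n}$. Hence \eqref{eq:zeta} says that $A_n(c)$ is exactly the part of the expansion of $\zeta$ with exponents less than $r_n$, and $\aleph_0(\zeta)=A_n(c)$. Its second term determines $c$.

Finally, the primitive $p^n$-th roots of unity are precisely the $q$-th roots of the various $\eta_c$, and $\zeta^q=\eta_c$ implies $(\zeta^m)^q=\eta_{[m]c}$. This proves (1).

\smallskip
(2) Since $\zetax^2$ has order $p-1$, the integer $g$ exists and generates $\bbF_p^\times$. By (1), $\aleph_0\left(\zeta_{p^n}^m\right)=A_n\left([m]\zetax\right)$. This series depends only on $m$ modulo $p$ and determines that class. It remains to note that $[m_k]\zetax=\zetax^{2k+1}$.

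\smallskip
(3) By (1) and Lemma \ref{lem:step}, the values of $a^{(0)}$ and $a^{(1)}$ are as stated. Suppose that $i\geq1$ and that $a^{(i)}$ consists of the first $i+1$ terms of $A_n(c)$. If $c(\zeta)\neq c$, then $v_p\left(\zeta-a^{(i)}\right)=r_n/p$. If $c(\zeta)=c$, then the leading term of $\zeta-a^{(i)}$ is the next term of $A_n(c)$, whose exponent is larger than $r_n/p$. By Lemma \ref{lem:step}, the algorithm must add this term.
\end{proof}

\subsection{The truncated exponential}\label{sec:exp}

\begin{lemma}\label{lem:exp}
In $\bbZ_p[X]$, one has
$$E(X)^p\equiv E(X^p+pX)\pmod{pX^p}.$$
\end{lemma}
\begin{proof}
In $\bbF_p[X]$, both sides equal $E(X^p)$. In $\bbQ_p[[X]]/(X^p)$, both sides equal $\exp(pX)$. So all coefficients of their difference are divisible by $p$, and those of degree less than $p$ are zero.
\end{proof}

\subsection{Estimation of $E(\theta)^p$ and $E(x_n)^{p^{n-1}}$}\label{sec:est}

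\begin{proposition}\label{prop:est}
For $c\in\calC$ and $n\geq2$, one has
\begin{enumerate}
\item $E(\theta)^p\equiv1\pmod{p^2\theta}$;
\item $E(x_n)^{p^{n-1}}\equiv E(\theta)\pmod{p\theta}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Put $X=\theta$ in Lemma \ref{lem:exp} and use $\theta^p=-p\theta$.

(2) We first take $n=2$. Let $\sigma=\sum_{l\geq1}p^{-1/p^l}$, so that $x_2=-\theta\sigma$. Since $v_p(p\sigma^p)=0$, Lemma \ref{lem:frob} gives the Artin-Schreier relation $\sigma^p-\sigma\in p^{-1}+\calO$. Therefore
$$x_2^p+px_2=p\theta\left(\sigma^p-\sigma\right)\equiv\theta\pmod{p\theta}.$$
As $v_p(x_2^p)=v_p(\theta)$, Lemma \ref{lem:exp} with $X=x_2$ yields $E(x_2)^p\equiv E(\theta)\pmod{p\theta}$.

Now let $n$ be arbitrary. Since $c^p=-c$, Lemma \ref{lem:frob} gives $x_{j+1}^p\equiv x_j\pmod p$ for $j\geq2$, and hence $E(x_{j+1})^p\equiv E(x_j)\pmod p$. Thus $E(x_n)^{p^{n-2}}\equiv E(x_2)\pmod p$. Raising to the $p$-th power, we get $E(x_n)^{p^{n-1}}\equiv E(x_2)^p\pmod{p^2}$. Since $p^2\in p\theta\calO$, the case $n=2$ completes the proof.
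\end{proof}

\subsection{Uniformizer of $K_{2,m}$}\label{sec:unif}
In this section $c=\zetax$, and $\zeta_{p^2}$ is chosen as in Theorem \ref{thm:main}\,(2).

\begin{theorem}[cf. {\cite[Theorem 3.23]{WY}}]\label{thm:unif}
For every $m\geq1$, a uniformizer of $K_{2,m}$ is given by
$$\pi_{2,m}=\left(p^{\frac{1}{p^m}}\right)^{-\frac{p^m-1}{p-1}}\left(\zeta_{p^2}-\sum_{k=0}^{p-1}\frac{1}{[k!]}\zetax^kp^{\frac{k}{p(p-1)}}-\sum_{l=2}^m\zetax p^{\frac{1}{p-1}-\frac{1}{p^l}}\right),$$
where the last sum is empty if $m=1$.
\end{theorem}
\begin{proof}
By \eqref{eq:eta}, the element $u=(\eta_c-1)/\theta$ has residue $1$, and $u^{p-1}=-(\eta_c-1)^{p-1}/p$ lies in $\bbQ_p(\mu_p)$. By Hensel's lemma, the unique root of $X^{p-1}-u^{p-1}$ with residue $1$ lies in $\bbQ_p(\mu_p)$. This root is $u$, so $\theta\in\bbQ_p(\mu_p)$. The terms of the two sums are $\left(-\theta p^{-1/p}\right)^k/[k!]$ and $-\theta p^{-1/p^l}$, with $[k!]\in\bbZ_p^\times$. Hence $\pi_{2,m}\in K_{2,m}$.

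By Theorem \ref{thm:main}, the first term of $\zeta_{p^2}$ which has not been subtracted has exponent $\frac{1}{p-1}-\frac{1}{p^{m+1}}$. Thus
$$v_p(\pi_{2,m})=\frac{1}{p-1}-\frac{1}{p^{m+1}}-\frac{p^m-1}{p^m(p-1)}=\frac{1}{p^{m+1}(p-1)}.$$
Since $[K_{2,m}:\bbQ_p]\leq p^{m+1}(p-1)$, no element of $K_{2,m}$ has smaller positive valuation.
\end{proof}

\begin{remark}\label{rmk:zetap}
We also recover the expansion of $\zeta_p=\eta_c$ given in \cite{WY}. By the last proof, $\theta$ is a uniformizer of the totally ramified field $\bbQ_p(\mu_p)$, so $\zeta_p=\sum_{k\geq0}[b_k]\theta^k$ with $b_k\in\bbF_p$. By \eqref{eq:eta}, $b_k=1/k!$ for $k\leq p-1$. Hence $\zeta_p=\sum_{k\geq0}[c_k]p^{\frac{k}{p-1}}$ with all $c_k\in\bbF_{p^2}$, and $[c_k]=\left(-\zetax\right)^k/[k!]$ for $k\leq p-1$.
\end{remark}

\end{document}
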